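\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cN}{{\mathcal N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\La}{\Lambda_{\mathbf{c}}}
\newcommand{\X}{X_{\mathbf{c}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We consider the maps $\lambda e^z$ and the sets $\La$ of points with a common itinerary $\bc$. Horbaczewska, Opoka and Pawelec showed that for $\lambda=1$ every non-empty $\La$ has Hausdorff dimension $1$. We prove this, even for the Assouad dimension, whenever the singular value is a non-recurrent point of the Julia set. This covers all $\lambda>\frac1e$ and $\lambda=2\pi i$. The bound on the Hausdorff dimension also holds for a generic parameter in the bifurcation locus. It does not hold for all parameters: we construct exponential maps whose Julia set is the plane and for which $\Lambda_{000\ldots}$ has Hausdorff dimension $2$.
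\end{abstract}

\title[Dimension of itineraries for $\lambda e^z$]{Dimension of the sets with a given itinerary for complex exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the iteration of the maps
\[f_\lambda(z)=\lambda e^z,\qquad \lambda\in\C\setminus\{0\}.\]
Their orbits are coded by the strips
\[P_k=\{z\in\C:(2k-1)\pi<\Im z\leqslant(2k+1)\pi\},\qquad k\in\Z.\]
The \emph{itinerary} of $z$ is the sequence $\bc=c_0c_1\ldots$ with $f_\lambda^n(z)\in P_{c_n}$ for all $n$, and $\La$ is the set of points with itinerary $\bc$.

R.~Devaney and M.~Krych \cite{DK}, for $\lambda>0$, and D.~Schleicher and J.~Zimmer \cite{SZ1}, in general, determined the itineraries which occur. These are the \emph{exponentially bounded} ones, and for each of them $\La$ contains a curve of escaping points. (For negative $\lambda$ the strips should be shifted, but this case will not matter here.) The maximal extension of such a curve is called a \emph{hair}. Hairs are smooth \cite{V}, but their closures can be complicated. Indecomposable continua were found for $\lambda>\frac1e$ in \cite{D,DJ,O}, for $\lambda=2\pi i$ in \cite{DJR}, and for wider classes of parameters in \cite{R,FZ}.

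The dimension of these sets was first studied by \L.~Pawelec and A.~Zdunik \cite{PZ}. Their result gives the upper bound $1$ for the points with a bounded itinerary and an unbounded orbit, provided that the orbit of $0$ is \emph{super-growing}, that is, $\Re f_\lambda^n(0)\to\infty$ and $\Re f_\lambda^{n+1}(0)\geqslant c\exp(\Re f_\lambda^n(0))$ for some $c>0$ and all large $n$. Recently J.~Horbaczewska, R.~Opoka and \L.~Pawelec \cite{HOP} proved that $\dim_H\La\leqslant1$ for $\lambda=1$ and every itinerary. They expected the same for $\lambda>\frac1e$, and pointed out that their method does not reach non-real parameters, such as $2\pi i$.

We call $\lambda$ \emph{non-recurrent} if $0$ lies in the Julia set $J(f_\lambda)$ and the orbit of $0$ does not accumulate at $0$. Then $J(f_\lambda)=\C$. This class contains all parameters for which $0$ escapes, at any speed, in particular all $\lambda>\frac1e$. It also contains all parameters for which $0$ is a point of $J(f_\lambda)$ with a bounded orbit, in particular the \emph{postsingularly finite} ones, such as $2\pi i$. Our main result is the following.

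\begin{thm}\label{thm:main}
Let $\lambda$ be non-recurrent. For every $\eps>0$ there is $C$ such that, for every itinerary $\bc$, every $w\in\C$ and all $0<r<R$, the set $\La\cap B(w,R)$ can be covered by $C(R/r)^{1+\eps}$ disks of radius $r$. In particular,
\[\dim_H\La\leqslant1.\]
\end{thm}

Thus every non-empty $\La$ has Hausdorff, packing and Assouad dimension $1$. The last two statements are new also for $\lambda=1$. One cannot take $\eps=0$, because an indecomposable plane continuum does not have $\sigma$-finite length \cite{PZ}.

For complex $\lambda$ a hair may cross the boundaries of the strips $P_k$. We therefore prove Theorem~\ref{thm:main} for more general strips, which gives the first corollary below.

\begin{cor}\label{cor:hair}
If $\lambda$ is postsingularly finite, or if $0$ lies on a hair, then the closure in $\C$ of every hair of $f_\lambda$ has Hausdorff and Assouad dimension $1$.
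\end{cor}

\begin{cor}\label{cor:generic}
For every $\lambda$ in a dense $G_\delta$ subset of the bifurcation locus, $\dim_H\La\leqslant1$ holds for all itineraries $\bc$.
\end{cor}

The natural next question is whether $\dim_H(\La\cap J(f_\lambda))\leqslant1$ for all $\lambda$ and $\bc$. The answer is negative, so non-recurrence cannot be dropped from Theorem~\ref{thm:main}.

\begin{thm}\label{thm:counter}
For a dense set of $\mu$ in the unit circle, the parameter $\lambda=\mu e^{-\mu}$ satisfies $J(f_\lambda)=\C$ and
\[\dim_H\Lambda_{000\ldots}=2.\]
More precisely, $\mu$ is a Cremer fixed point of $f_\lambda$, and $\Lambda_{000\ldots}$ contains a compact set of Hausdorff dimension $2$ consisting of points with bounded orbits.
\end{thm}

The last result needs no assumption on $\lambda$. It shows where any excess dimension has to lie.

\begin{thm}\label{thm:all}
For every $\lambda\neq0$, every itinerary $\bc$ and every $A>0$,
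\[\dim_H\Big\{z\in\La:\limsup_{n\to\infty}\frac{\log|(f_\lambda^n)'(z)|}{\log n}>A\Big\}\leqslant1+\frac4A.\]
Hence the points of $\La$ at which $|(f_\lambda^n)'|$ is not bounded by a power of $n$ form a set of Hausdorff dimension at most $1$.
\end{thm}

If $f_\lambda$ has an attracting cycle, then it is uniformly expanding on its Julia set, and Theorem~\ref{thm:all} gives $\dim_H(\La\cap J(f_\lambda))\leqslant1$. We do not settle the parabolic case, and we do not characterize the recurrent parameters for which the bound holds. We also do not know whether Corollary~\ref{cor:hair} is true for every $\lambda$.

As in \cite{K,PZ,HOP}, we use that a strip looks like a line at large scales. Unlike \cite{HOP}, we do not count the pieces into which the boundaries of the strips cut a set. We cover all the cuts at once by a cone condition and estimate the rest by area.

The proof of Theorem~\ref{thm:counter} adapts the perturbation of Siegel disks which X.~Buff and A.~Ch\'eritat \cite{BC} developed for quadratic polynomials. Their control of the exploding parabolic cycle is specific to that family, and we replace it by Lemma~\ref{lem:wv}. Large invariant sets near Cremer points were known for specially constructed germs \cite{Bi}, and for a class of maps with a critical point \cite{CDY}. Neither result covers exponential maps.

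\section{Definitions and notations}

Let $\N=\{0,1,2,\ldots\}$, $\D_r=B(0,r)$ and $\D=\D_1$. The least number of disks of radius $r$ covering a set $A$ is denoted by $\cN(A,r)$, and $\sigma$ is the shift on itineraries. We write $f=f_\lambda$ and
\[D_n(z)=|(f^n)'(z)|,\qquad D_n^*(z)=\max_{0\leqslant j\leqslant n}D_j(z).\]
Thus $D_0=1$ and $D_n(z)=|f^n(z)|D_{n-1}(z)$ for $n\geqslant1$. We call $n$ a \emph{record time} for $z$ if $D_n(z)=D_n^*(z)$.

\begin{dfn}
A closed set $P\subseteq\C$ is a \emph{regular strip} if
\begin{itemize}
\item[(S1)] $\exp$ is injective on $\intt P$;
\item[(S2)] there is $C$ such that $\cN(P\cap B(w,R),r)\leqslant CR/r$ for all $w\in\C$ and $R\geqslant r\geqslant1$;
\item[(S3)] there are $\vartheta,r_0\in(0,1)$ such that every point of $\partial P$ is the vertex of an open circular sector of half-angle $\vartheta$ and radius $r_0$ which is disjoint from $P$.
\end{itemize}
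For such $P$ we define the closed sets
\[\X=\{z\in\C:f^n(z)\in P+2\pi ic_n\text{ for all }n\in\N\}.\]
\end{dfn}

We have $f(\X)\subseteq X_{\sigma(\bc)}$, and $\La\subseteq\X$ when $P=\overline{P_0}$. Theorems~\ref{thm:main} and~\ref{thm:all} will be proved for $\X$, with any regular strip. The letters $c$ and $C$ denote positive constants which may change from line to line. They never depend on $\bc$.

We will use Koebe's theorems in the following form \cite{Pom}. If $\varphi$ is univalent on $B(a,r)$, then its image contains $B(\varphi(a),r|\varphi'(a)|/4)$, and $|\varphi''(a)|\leqslant4|\varphi'(a)|/r$. Moreover, for distinct $x,y\in B(a,r/2)$ the numbers $|\varphi'(x)|$ and $|\varphi(x)-\varphi(y)|/|x-y|$ are comparable to $|\varphi'(a)|$, with absolute constants.

An exponential map has at most one non-repelling cycle, and no wandering or Baker domains \cite{EL}. For non-recurrent $\lambda$ there are no Siegel disks \cite[Corollary 2.10]{RvS}, which is why $J(f)=\C$. We also need the following two results. The first one is immediate when $0$ escapes or is preperiodic.

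\begin{thm}[{\cite[Corollary A]{Be}}]\label{thm:benini}
If $\lambda$ is non-recurrent, then there are $k_0$ and $\eta>1$ such that $D_k(f^j(0))>\eta$ for all $k>k_0$ and $j\geqslant1$.
\end{thm}

\begin{thm}[Brjuno, Yoccoz; see \cite{Y}]\label{thm:yoccoz}
For every Brjuno number $\theta$ there is $c(\theta)>0$ with the following property. If $g$ is univalent on $\D_r$, $g(0)=0$ and $g'(0)=e^{\pm2\pi i\theta}$, then $g$ is linearizable at $0$, and the orbits of all points of $\D_{c(\theta)r}$ stay in $\D_r$.
\end{thm}

\section{Proof of the Main Theorem}

We first show, for an arbitrary $\lambda$, that the points of $\X$ whose derivatives grow quickly have an almost one-dimensional covering. For non-recurrent $\lambda$ the growth can be slow only after a large jump of $D_n^*$. Such a jump confines $\X$ to a neighbourhood of a curve over a long range of scales. Together these facts let us lower any covering exponent greater than $1$.

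\subsection{Technical lemmas}

In this subsection and the next one $\lambda$ is arbitrary.

\begin{lem}\label{lem:location}
For all $z\in\C$ and $n\geqslant1$,
\[\dist\big(f^n(z),\{0,f(0),\ldots,f^{n-1}(0)\}\big)\leqslant4\pi\,\frac{D_n(z)}{D_{n-1}^*(z)}.\]
\end{lem}

\begin{proof}
Let $d>0$ be this distance and let $j<n$. The branch of $f^{-(n-j)}$ sending $f^n(z)$ to $f^j(z)$ is univalent on $B(f^n(z),d)$. Its image contains a disk of radius $dD_j(z)/(4D_n(z))$. As $f$ is injective on this image, the radius is at most $\pi$.
\end{proof}

\begin{lem}\label{lem:distortion}
Let $V$ be convex and $\sum_{j<n}\diam f^j(V)\leqslant\kappa\leqslant\frac14$. Then for $j\leqslant n$ and $x,y,z\in V$ with $x\neq y$,
\[\left|\frac{(f^j)'(x)}{(f^j)'(z)}-1\right|\leqslant2\kappa,\qquad\left|\frac{f^j(x)-f^j(y)}{(f^j)'(z)(x-y)}-1\right|\leqslant2\kappa.\]
\end{lem}

\begin{proof}
We have $(f^j)'(x)/(f^j)'(z)=\exp\sum_{i<j}(f^i(x)-f^i(z))$, which gives the first inequality. The second follows by integration along $[y,x]$.
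\end{proof}

\subsection{Construction of the coverings}

\begin{prop}\label{prop:count}
For every $\eps>0$ there is $C$ such that for every $\bc$, every closed unit square $Q_0$, every integer $N\geqslant1$ and every $r\in(0,1]$,
\[\cN\big(\{z\in\X\cap Q_0:D_N^*(z)\geqslant1/r\},\,r\big)\leqslant CN^4r^{-1-\eps}.\]
\end{prop}

\begin{proof}
Put $\kappa=\min(\vartheta,r_0)/100$ and let $M\geqslant2$ be an integer. Divide $Q_0$ into $M^2$ equal closed squares, its \emph{children}, and repeat this in each of them. The squares of level $m$ have side $M^{-m}$. For a square $Q$ let $\hat Q$ be the concentric square three times larger, and put
\[n(Q)=\sup\Big\{n:\sum_{j<n}\diam f^j(\hat Q)\leqslant\kappa\Big\}\in\N\cup\{\infty\}.\]
If $Q'$ is a child of $Q$, then $\hat Q'\subseteq\hat Q$, so $n(Q')\geqslant n(Q)$.

Let $\mathcal Q_m$ consist of the squares $Q$ of level $m$ which meet $\X$ and satisfy $n(Q)\leqslant N$. Let $t_0=1$, and let $t_{m+1}$ be the number of children of squares from $\mathcal Q_m$ which meet $\X$. Then $\#\mathcal Q_m\leqslant t_m$. We claim that
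\begin{equation}\label{eq:rec}
t_{m+1}\leqslant C_0M\,t_m+C_MN^4M^m,
\end{equation}
where $C_0\geqslant1$ depends only on $P$, and $C_M$ only on $P$ and $M$.

Let $Q\in\mathcal Q_m$, $\ell=M^{-m}$ and $n=n(Q)$. Lemma~\ref{lem:distortion} applies on $\hat Q$ to all $f^j$ with $j\leqslant n$. A child $Q'$ of $Q$ which meets $\X$ falls into one of three cases.

\emph{Case 1: $R=\diam f^n(\hat Q)>M$.} By (S2) the set $f^n(Q\cap\X)$ is covered by $CM$ disks of radius $R/M$. Each of them meets the images of boundedly many children. So $Q$ has at most $CM$ children meeting $\X$.

\emph{Case 2: $f^j(Q')$ meets $\partial P+2\pi ic_j$ for some $j<n$.} Choose $y'\in Q'$ with $f^j(y')\in\partial P+2\pi ic_j$, and choose $z'\in Q'\cap\X$. Since $\diam f^j(\hat Q)<r_0$, condition (S3) and Lemma~\ref{lem:distortion} show that $Q\cap\X$ is disjoint from an infinite open cone with vertex $y'$ and half-angle $\vartheta/2$. After reducing the half-angle to $\vartheta/4$, we may take its direction from a finite set which depends only on $\vartheta$.

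Consider the children whose cones have a given direction. Cut $Q$ into $O(M)$ bands of width $\ell/M$ parallel to this direction. If two of the chosen points $z',z''$ lie in the same band and are more than $C\ell/M$ apart, then one of them lies in the cone associated with the other. This is impossible, so each band accounts for boundedly many children. Hence $Q$ has at most $CM$ children in this case.

\emph{Case 3: neither of the above.} As $Q'$ is connected, $f^j(Q')\subseteq\intt P+2\pi ic_j$ for all $j<n$. By the maximality of $n$, there is $j\leqslant n\leqslant N$ with
\[\frac{\kappa}{N+1}<\diam f^j(\hat Q)\leqslant M.\]
So $c/(N\ell)\leqslant D_j\leqslant CM/\ell$ on $\hat Q$, and $f^j(Q')$ has area at least $c(NM)^{-2}$.

Now fix $j$ and consider all such $Q'$ with this value of $j$, for all $Q\in\mathcal Q_m$ together. By (S1), $f^j$ is injective on their union. Each $f^j(Q')$ meets $P+2\pi ic_j$ and has diameter at most $M$. By Lemma~\ref{lem:location} it lies within distance $CM/\ell$ of $\{0,\ldots,f^{j-1}(0)\}$ if $j\geqslant1$, and it lies in $Q_0$ if $j=0$. By (S2) the total area of these sets is at most $C_MN/\ell$. So there are at most $C_MN^3/\ell$ of them. Summing over $j\leqslant N$ proves \eqref{eq:rec}.

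It follows from \eqref{eq:rec} that $t_m\leqslant C_MN^4(2C_0M)^m$. Choose $M$ with $2C_0\leqslant M^\eps$, and $m$ with $M^{-m-1}<r\leqslant M^{-m}$. Let $z\in\X\cap Q_0$ satisfy $D_N^*(z)\geqslant1/r$, and let $Q\ni z$ be a square of level $m$. If $n(Q)>N$, then Cauchy's estimate gives $D_N^*(z)\leqslant\kappa M^m<1/r$. Hence $Q\in\mathcal Q_m$. So our set is covered by $t_{m+1}\leqslant CN^4r^{-1-\eps}$ squares of side less than $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $r_k=2^{-A(k-1)}$. Every point of the set in question satisfies $D^*_{2^k}\geqslant1/r_k$ for infinitely many $k$. In a unit square, the points of $\X$ satisfying this for a given $k$ are covered by $C2^{4k}r_k^{-1-\eps}$ disks of radius $r_k$. The series $\sum_k2^{4k}r_k^{s-1-\eps}$ converges for $s>1+\eps+4/A$, and $\eps>0$ is arbitrary.
\end{proof}

\subsection{Growth of the derivatives for non-recurrent parameters}

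In the rest of this section $\lambda$ is non-recurrent. The numbers $|f^k(0)|$, $k\geqslant1$, are bounded away from $0$. Together with Theorem~\ref{thm:benini}, this gives $K>0$ and $\eta_1>1$ with
\begin{equation}\label{eq:ps}
\Re f^k(0)\geqslant-K,\qquad D_k(0)\geqslant c\,\eta_1^{k-j}D_j(0)\qquad(0\leqslant j\leqslant k).
\end{equation}

\begin{lem}\label{lem:lip}
There is $L\geqslant1$ such that all the functions $1/D_n^*$ are $L$-Lipschitz on $\C$.
\end{lem}

\begin{proof}
By \eqref{eq:ps} there is $K_1$ with $\sum_{j<k}D_j(0)\leqslant K_1D_k(0)$ for all $k$. Let $V$ be the disk of radius $1/(16K_1D_k(0))$ about $0$. Induction with Lemma~\ref{lem:distortion} gives $D_j\leqslant2D_j(0)$ on $V$ for $j\leqslant k$, and $\sum_{j<k}\diam f^j(V)\leqslant\frac14$. So $f^k$ is univalent on $V$. Hence the branch $h_k$ of $f^{-k}$ with $h_k(f^k(0))=0$ is defined on $B(f^k(0),\delta_0)$, where $\delta_0=1/(64K_1)$.

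Let $j\geqslant1$ be a record time for $z$, and let $B=B(f^j(z),\delta)$, where $\delta\leqslant\delta_0/4$. For $k\leqslant j$ let $g_k$ be the branch of $f^{-k}$ sending $f^j(z)$ to $f^{j-k}(z)$. We claim that $g_j$ is defined on $B$ if $\delta$ is a sufficiently small constant. Otherwise there is $k<j$ such that $g_k$ is defined on $B$ and takes the value $0$. Then $f^k(0)\in B$ and $g_k=h_k$ on $B$. Koebe's theorem gives
\[\frac{D_{j-k}(z)}{D_{j-k-1}(z)}=|h_k(f^j(z))|\leqslant C\delta\,|h_k'(f^j(z))|=C\delta\,\frac{D_{j-k}(z)}{D_j(z)}.\]
So $D_j(z)\leqslant C\delta D_{j-k-1}(z)$. For $C\delta<1$ this is impossible, because $j$ is a record time.

Since $g_j$ is univalent on $B$, we have
\[\Big|\nabla\frac1{D_j}(z)\Big|=\frac{|(f^j)''(z)|}{|(f^j)'(z)|^2}=\Big|\frac{g_j''}{g_j'}(f^j(z))\Big|\leqslant\frac4\delta.\]
Thus $1/D_n^*$ is the minimum of finitely many smooth functions, and each of them has gradient at most $4/\delta$ wherever it realizes the minimum. The lemma follows.
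\end{proof}

\begin{cor}\label{cor:large}
Let $t\geqslant1$ and $D_{t-1}^*(z)\leqslant1/\ell$. Then for distinct $x,y\in B(z,\ell/(4L))$ the ratio $|f^t(x)-f^t(y)|/|x-y|$ is comparable to $D_t(z)$, with absolute constants.
\end{cor}

\begin{proof}
On $B(z,\ell/(2L))$ we have $D_{t-1}^*\leqslant2/\ell$. So the images of this disk under $f^j$, $j<t$, have diameter at most $2<2\pi$. Hence $f^t$ is univalent on it, and Koebe's theorem applies.
\end{proof}

The next lemma says that a long wait for new growth is always preceded by a large jump.

\begin{lem}\label{lem:double}
There is $C$ with the following property. If $t\geqslant1$ is a record time for $z$ and $a=D_t(z)/D_{t-1}^*(z)$, then $D_{t+n}^*(z)\geqslant2D_t(z)$ for some $n\leqslant Ca$.
\end{lem}

\begin{proof}
The sequence $D_n^*$ is unbounded at every point. Otherwise, by Lemma~\ref{lem:lip}, it would be bounded on an open set, which contradicts $J(f)=\C$. The functions $D_n^*$ are continuous and $2\pi i$-periodic, and $D_1(x)\to\infty$ as $\Re x\to+\infty$. By compactness there is $n_0$ such that
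\begin{equation}\label{eq:n0}
D_{n_0}^*\geqslant2(L+1)\quad\text{on }\{\Re x\geqslant-K-8\pi\}.
\end{equation}

Let $x=f^t(z)$ and $w=f(x)$. Lemma~\ref{lem:location} and \eqref{eq:ps} give $\Re x\geqslant-K-4\pi a$. As $a\geqslant1$, we get $|w|\geqslant e^{-Ca}$. By \eqref{eq:ps} there is $k\leqslant Ca$ with $D_k(0)\geqslant1/|w|$. Lemma~\ref{lem:lip} then gives $1/D_k^*(w)\leqslant(L+1)|w|$. Since $D_{i+1}(x)=|w|D_i(w)$, there is $n$ with $1\leqslant n\leqslant k+1$ and $D_n(x)\geqslant1/(L+1)$.

If $D_n(x)\geqslant2$, we are done. If not, then Lemma~\ref{lem:location} applied to $x$ gives $\Re f^n(x)\geqslant-K-8\pi$, and \eqref{eq:n0} gives $D^*_{n+n_0}(x)\geqslant2$.
\end{proof}

\subsection{Estimates at any scale}

We now prove Theorem~\ref{thm:main}. Call $s\geqslant1$ \emph{admissible} if there is $C$ such that
\begin{equation}\label{eq:adm}
\cN(\X\cap B(w,R),\rho R)\leqslant C\rho^{-s}
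\end{equation}
for all $\bc$, $w$, $R>0$ and $\rho\in(0,1]$. The number $2$ is admissible. Let $s_0$ be the infimum of admissible numbers. We have to show that $s_0=1$, so suppose that $s_0>1$.

It suffices to verify \eqref{eq:adm} for $R\leqslant1$ and small $\rho$. Indeed, if $\rho R\geqslant1$, then \eqref{eq:adm} follows from (S2). If $\rho R<1<R$, we first cover $\X\cap B(w,R)$ by $CR$ unit disks, and use $R(\rho R)^{-s}\leqslant\rho^{-s}$.

So let $R\leqslant1$, let $s>s_0$, and put
\[\eta=\frac{s_0-1}{20},\qquad U=\rho^{-\eta}.\]
We take $\rho$ so small that $U\geqslant2$ and $16U^2\rho<1$. Let $\ell\in[U\rho R,R]$ be an integer power of $2$. A point $z\in\X\cap B(w,R)$ is called \emph{$\ell$-flat} if
\[D_{t-1}^*(z)\leqslant1/\ell\quad\text{and}\quad D_t(z)\geqslant U/\ell\]
for some $t\geqslant1$. It is called \emph{flat} if it is $\ell$-flat for some such $\ell$.

\emph{Flat points.} Let $z$ be $\ell$-flat and let $B=B(z,\ell/(4L))$. By Corollary~\ref{cor:large} and (S2), the set $f^t(\X\cap B)$ is covered by $CU$ disks of radius $\ell D_t(z)/U\geqslant1$. Pulling back, we get $\cN(\X\cap B,\ell/U)\leqslant CU$.

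Cover $\X\cap B(w,R)$ by $C(R/\ell)^s$ disks of radius $\ell/(8L)$. Apply the last estimate to those which contain an $\ell$-flat point, and then apply \eqref{eq:adm} to the resulting disks of radius $\ell/U$. This covers the $\ell$-flat points by at most
\[C\Big(\frac R\ell\Big)^s\cdot U\cdot\Big(\frac{\ell}{U\rho R}\Big)^s=C\rho^{-s}U^{1-s}\]
disks of radius $\rho R$. Summing over $\ell$, all flat points are covered by at most
\begin{equation}\label{eq:flat}
C\rho^{-s+\eta(s-1)}\log(1/\rho)
\end{equation}
such disks.

\emph{The remaining points.} Let $z$ not be flat. Then for every $t\geqslant1$ the interval
\[[D_{t-1}^*(z),D_t(z)]\cap[1/R,1/(\rho R)]\]
is empty, or the ratio of its endpoints is less than $2U$. This has two consequences.
\begin{itemize}
\item[(i)] If $t$ is the first time with $D_t(z)\geqslant4U/R$, then $D_t(z)<8U^2/R$.
\item[(ii)] If $t$ is a record time with $2U/R\leqslant D_t(z)\leqslant1/(\rho R)$, then $D_t(z)<2UD_{t-1}^*(z)$.
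\end{itemize}
By (ii) and Lemma~\ref{lem:double}, while $D_t^*(z)$ lies in $[2U/R,1/(\rho R)]$, it doubles within every $CU$ steps. So for a suitable integer $N\leqslant CU\log(1/\rho)$, independent of $z$,
\begin{equation}\label{eq:fast}
D_t^*(z)\geqslant2U/R\quad\Longrightarrow\quad D_{t+N}^*(z)\geqslant1/(\rho R).
\end{equation}

Put $\ell=R/(8U^2)$ and cover $B(w,R)$ by $CU^4$ disks of radius $\ell/(8L)$. Suppose that one of them contains a point $z_0$ which is not flat. This disk lies in $B=B(z_0,\ell/(4L))$. Let $t$ be the time given by (i) for $z_0$. Lemma~\ref{lem:lip} shows that
\[2U/R\leqslant D_t^*\leqslant16U^2/R<1/(\rho R)\quad\text{on }B,\]
and $f^t(B)$ has bounded diameter by Corollary~\ref{cor:large}.

If $z\in\X\cap B(w,R)\cap B$ is not flat, then $f^t(z)\in X_{\sigma^t(\bc)}$, and \eqref{eq:fast} gives $D_N^*(f^t(z))\geqslant1/(16U^2\rho)$. Apply Proposition~\ref{prop:count} with $r=16U^2\rho$ and $\eps=\eta$, and cover each of the resulting disks by $CU^4$ disks of radius $\rho$. The points $f^t(z)$ are then covered by $CN^4U^2\rho^{-1-\eta}$ disks of radius $\rho$. By Corollary~\ref{cor:large}, their preimages in $B$ have diameter at most $C\rho R$. Altogether, the points which are not flat are covered by at most
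\begin{equation}\label{eq:nonflat}
CU^4N^4U^2\rho^{-1-\eta}\leqslant C\rho^{-1-12\eta}
\end{equation}
disks of radius $\rho R$.

We have $1+12\eta<s_0$, and $s-\eta(s-1)<s_0$ if $s$ is close to $s_0$. So \eqref{eq:flat} and \eqref{eq:nonflat} give an admissible number smaller than $s_0$. This contradiction proves Theorem~\ref{thm:main}. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:hair}]
We use the following facts from \cite{SZ1,FS}. Hairs are pairwise disjoint simple curves, and $f$ maps each hair into a hair. Each hair has a $C^1$ parametrization $g$ with $g'\neq0$, such that $g(t)-t$ has a finite limit and $g'(t)\to1$ as $t\to\infty$. Moreover, if $\lambda$ is postsingularly finite, then a preperiodic hair lands at $0$ \cite{SZ2}.

Let $\Gamma$ be this preperiodic hair or, if $0$ lies on a hair, the open part of that hair between $0$ and $\infty$. The components of $f^{-1}(\Gamma)$ are hairs $\gamma+2\pi ik$, $k\in\Z$. Let $P$ be the closed region between $\gamma$ and $\gamma+2\pi i$. It satisfies (S1).

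The curve $\gamma$ is a logarithm of $\Gamma/\lambda$. So its right end is $C^1$-asymptotic to a horizontal line. If $0$ lies on a hair, then $\Gamma$ is $C^1$ up to $0$, and the same is true of the left end.

In the postsingularly finite case, some iterate of $f$ maps $0$ to a repelling periodic point and $\Gamma$ to a periodic hair. Pulling back the linearizing map, we get a local coordinate $z+O(z^2)$ at $0$ in which the germ of $\Gamma$ is invariant under multiplication by some $\mu$ with $|\mu|>1$. Hence the left end of $\gamma$ is $C^1$-asymptotic to a lift of a simple closed $C^1$ curve in the torus $\C^*/\mu^{\Z}$. This lift is invariant under a non-vertical translation.

In both cases $P$ lies within a bounded distance of two half-lines, which gives (S2). Also, in the disks of some fixed radius centred on $\partial P$, the set $P$ is one side of a graph of slope at most $1$, in suitably rotated coordinates. This gives (S3).

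Every hair either is one of the curves $\gamma+2\pi ik$ or is disjoint from all of them. So every hair lies in a translate $P+2\pi ik$, and so do all its forward images. Hence its closure lies in some $\X$, and Theorem~\ref{thm:main} for $\X$ applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Take $P=\overline{P_0}$. For $k\geqslant1$ let $G_k$ be the set of $\lambda$ such that, for every $\bc$, the compact set $\X(\lambda)\cap\overline{\D}_k$ has a finite cover by open disks whose radii satisfy $\sum r_i^{1+1/k}<1/k$. Then $\bigcap_kG_k$ is exactly the set of $\lambda$ for which $\dim_H\X\leqslant1$ for all $\bc$.

The set $G_k$ is open. Indeed, let $\lambda_m\to\lambda\in G_k$, and suppose that the condition fails for $\lambda_m$ and an itinerary $\bc^m$. The sets $X_{\bc^m}(\lambda_m)$ meet $\overline{\D}_k$, so each entry of $\bc^m$ is bounded in $m$. We may therefore assume that $\bc^m\to\bc$ entrywise. As $P$ is closed, every limit of points of $X_{\bc^m}(\lambda_m)$ lies in $\X(\lambda)$. So a cover for $(\lambda,\bc)$ also serves for $(\lambda_m,\bc^m)$ when $m$ is large, which is a contradiction.

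By Theorem~\ref{thm:main} for $\X$, the set $\bigcap_kG_k$ contains all postsingularly finite parameters. It is a standard consequence of Montel's theorem that these form a dense subset of the bifurcation locus.
\end{proof}

\section{Construction of the counterexample}

For $\beta\in\C$ let
\[E_\beta(w)=e^{2\pi i\beta}(e^w-1).\]
If $\mu=e^{2\pi i\beta}$, then $w\mapsto w+\mu$ conjugates $E_\beta$ to $f_\lambda$ with $\lambda=\mu e^{-\mu}$. In particular, $E_\beta$ has at most one attracting cycle.

An irrational number $\alpha$ is \emph{of unbounded type} if $q^2|\alpha-p/q|\to0$ along some sequence of fractions. We fix a Brjuno number of unbounded type, for instance the continued fraction $\theta=[0;1,2,3,\ldots]$.

\begin{dfn}
A \emph{Siegel pair} $(\alpha,\Delta)$ consists of an irrational $\alpha$ of unbounded type and a bounded domain $\Delta=\varphi(\D)$, where $\varphi$ is univalent, $\varphi(0)=0$ and $E_\alpha(\varphi(\zeta))=\varphi(e^{2\pi i\alpha}\zeta)$.
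\end{dfn}

We will perturb a Siegel pair repeatedly. At each step a periodic point appears near $0$, while a fixed proportion of the area survives in every part of $\Delta$.

\subsection{Technical lemmas}

Let $\Sigma=\{v\neq0:|\arg v+\frac\pi2|<\frac\pi4\}$. The proof of the first lemma is a rescaling argument of Wiman--Valiron type.

\begin{lem}\label{lem:wv}
There are absolute constants $c,C>0$ with the following property. Let $h\not\equiv0$ be holomorphic on $\D$, with $h(0)=0$, and injective on $\{u:uh'(u)\in\Sigma\}$. Then $h'(0)\neq0$ and
\[|h(u)-h'(0)u|\leqslant C|h'(0)||u|^2\quad\text{for }|u|\leqslant c.\]
\end{lem}

\begin{proof}
The function $m(x)=\log\max_{|u|=e^x}|h(u)|$ is convex on $(-\infty,0)$. Let $\nu(x)$ be its right derivative. We claim that there is an absolute $n$ such that $\nu(-3n^3)\leqslant\frac32$ for all such $h$.

Suppose that for every $n$ this fails for some $h$. Put $x_0=-3n^3$ and $x_{i+1}=x_i+2n/\nu(x_i)$. As long as $\nu$ grows by a factor greater than $1+n^{-2}$ at each step, the points $x_i$ stay below $x_0+\frac43n(n^2+1)<0$. As $\nu$ is bounded there, some $i$ satisfies $\nu(x_{i+1})\leqslant(1+n^{-2})\nu(x_i)$.

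Put $\nu=\nu(x_i)>\frac32$, and let $u_0$ be a point of maximum modulus of $h$ on the circle $\log|u|=x_i+n/\nu$. The function
\[t\longmapsto e^{-t}\,h(u_0e^{t/\nu})/h(u_0)\]
equals $1$ at $0$ and is bounded by $e^{1/n}$ for $|\Re t|<n$. By the maximum principle it tends to $1$ locally uniformly as $n\to\infty$.

Choose $t_0\in i[-\pi,\pi]$ such that $h(u_0)e^{t_0}$ is on the negative imaginary axis. By Hurwitz's theorem, $h(u_0e^{t/\nu})$ takes this value at a point $t=t_0+o(1)$ and at a point $t=t_0+2\pi i+o(1)$. At both corresponding points $u$ we have $uh'(u)=\nu h(u_0)e^{t_0}(1+o(1))\in\Sigma$. These two points are distinct because $\nu>\frac32$. This contradicts the injectivity and proves the claim.

Let $R=e^{-3n^3}$ and $S=\max_{|u|=R}|h|$. For $0<t\leqslant\frac12$, the claim gives $\max_{|u|=tR}|h|\geqslant St^{3/2}$, and Cauchy's estimates give $|h(u)-h'(0)u|\leqslant2St^2$ on $|u|=tR$. Taking $t=\frac1{16}$, we get $S\leqslant8R|h'(0)|$. The lemma follows.
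\end{proof}

The second lemma is one step of Yoccoz's renormalization \cite{Y}, used in the same way as in \cite{BC}.

\begin{lem}\label{lem:renorm}
There is $C_1>1$ with the following property. Let $T\in\theta+\N$, $T\geqslant10$ and $Y\geqslant1$. Let $F$ be holomorphic on $\{\Im Z>Y\}$, and assume that
\begin{itemize}
\item $F(Z+T)=F(Z)+T$ and $|F(Z)-Z-1|\leqslant\frac1{100}$;
\item $F(Z)-Z\to1$ as $\Im Z\to+\infty$;
\item $\Im Z$ varies by at most $Y$ along any piece of orbit on which $\Re Z$ varies by at most $T+2$.
\end{itemize}
Then every orbit starting in $\{\Im Z>C_1Y\}$ stays in $\{\Im Z>Y\}$.
\end{lem}

\begin{proof}
On $\{\Im Z\geqslant2Y\}$ we have $|F'-1|\leqslant\frac1{100}$, so $F$ is univalent there. The map
\[x+iy\longmapsto(1-x)iy+xF(iy),\qquad0\leqslant x\leqslant1,\quad y>2Y,\]
is a $2$-quasiconformal homeomorphism onto a half-strip $S$, and it moves points by at most $\frac1{100}$. Glue the two sides of $S$ by $F$. The resulting Riemann surface has a conformal isomorphism $\Theta$ onto $\D\setminus\{0\}$. By Mori's theorem,
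\begin{equation}\label{eq:mori}
\tfrac12(\Im Z-2Y)-C\leqslant-\tfrac1{2\pi}\log|\Theta(Z)|\leqslant2(\Im Z-2Y)+C.
\end{equation}

If $Z\in S$ and $\Im Z>4Y$, then the orbit of $Z$ stays above the height $3Y$ until it reaches $S+T$. Subtracting $T$ gives a return map. In the coordinate $\Theta$ it is an injective holomorphic map, defined by \eqref{eq:mori} on a punctured disk of radius $e^{-CY}$, and it extends to fix $0$.

As $y\to\infty$, the interpolation above tends to the identity in the $C^1$ sense. Hence, after normalization by a constant factor, $\Theta$ tends to $e^{2\pi iZ}$ on regions of bounded size high up in $S$. The return map there is $Z-T+o(1)$ modulo $1$. So its multiplier at $0$ is $e^{-2\pi iT}=e^{-2\pi i\theta}$.

By Theorem~\ref{thm:yoccoz} and \eqref{eq:mori}, there is a constant $C'$ such that the points of $S$ with $\Im Z>C'Y$ return infinitely often. Finally, every point with $\Im Z>(C'+1)Y$ has an iterate in $S+T\Z$ at a height greater than $C'Y$.
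\end{proof}

\subsection{Perturbation of a Siegel pair}

\begin{prop}\label{prop:perturb}
Let $(\alpha,\Delta)$ be a Siegel pair, let $Q_1,\ldots,Q_m\subset\Delta$ be closed squares, and let $d>0$. There is a Siegel pair $(\alpha',\Delta')$ such that
\begin{itemize}
\item $|\alpha'-\alpha|<d$ and $\Delta'\subseteq\Delta$;
\item $\Delta'$ covers more than a quarter of the area of each $Q_i$;
\item $E_{\alpha'}$ has a periodic point $w$ with $0<|w|<d$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $\rho_0<\rho<\rho'<1$ with $\bigcup Q_i\subset\varphi(\D_{\rho_0})$. Let $p/q$ run through irreducible fractions with $\tau=q^2|\alpha-p/q|\to0$, and put $\omega=e^{2\pi ip/q}$. All statements below are for large $q$. The implied constants do not depend on $q$, and the estimates of Step 1 are uniform on compact subsets of $\D$. We will use that, by the Schwarz lemma, a holomorphic function $k=O(1)$ on $\D_r$ satisfies
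\begin{equation}\label{eq:average}
\frac1q\sum_{j<q}k(\omega^jz)=k(0)+O(|z/r|^q).
\end{equation}

\emph{Step 1. A symmetric coordinate.} For complex $\beta$ near $\alpha$ we can write
\[\varphi^{-1}\circ E_\beta\circ\varphi(\zeta)=\zeta\exp\big(2\pi i[\alpha+(\beta-\alpha)a(\beta,\zeta)]\big),\]
where $a$ is holomorphic and bounded, and $a(\beta,0)=1$. Denote this map by $g_\eps$ when $\beta=p/q+\eps$ and $|\eps|\leqslant\tau/q^2$. Then $|\beta-\alpha|\leqslant2\tau/q^2$, so
\[g_\eps^j(\zeta)=\omega^j\zeta(1+O(1/q))\qquad(j\leqslant q).\]
By \eqref{eq:average}, the mean of $a(\beta,g_\eps^j(\zeta))$ over $j<q$ is $1+O(1/q)$. Therefore
\[g_\eps^q(\zeta)=\zeta\exp\big(2\pi iq[\eps+O(\tau/q^3)]\big).\]
By Rouch\'e's theorem, the expression in square brackets has exactly one zero $\eps=b(\zeta)$. The function $b$ is holomorphic, $b(0)=0$ and $b=O(\tau/q^3)$. A point $\zeta\neq0$ is fixed by $g_\eps^q$ if and only if $\eps=b(\zeta)$.

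Put $\iota(\zeta)=g_{b(\zeta)}(\zeta)$. This point is also fixed by $g_{b(\zeta)}^q$, so $b\circ\iota=b$ and $\iota^q=\mathrm{id}$. The map $\psi=\frac1q\sum_{j<q}\omega^{-j}\iota^j$ satisfies
\[\psi(\zeta)=\zeta(1+O(1/q)),\qquad\psi\circ\iota=\omega\psi.\]
We pass to the coordinate $z=\psi(\zeta)$, keeping the notation $g_\eps$, and we put
\[u=(z/\rho)^q.\]
In this coordinate $b$ is invariant under the rotation by $\omega$. So $b=h(u)$ with $h$ holomorphic, $h(0)=0$, and $h,h'=O(\tau/q^3)$ on $\D$. Also $h\not\equiv0$, because $E_{p/q}^q\neq\mathrm{id}$.

The function $\log(g_\eps(z)/(\omega z))$ vanishes for $\eps=h(u)$, has a bounded derivative in $\eps$, and equals $2\pi i\eps$ at $z=0$. Hence
\begin{equation}\label{eq:normal}
g_\eps(z)=\omega z\exp\big(2\pi i(\eps-h(u))k(\eps,z)\big),
\end{equation}
where $k$ is holomorphic and bounded for $z\in\D_{\rho'}$, and $k(\eps,0)=1$.

\emph{Step 2. The function $h$ is almost linear.} Let $0<|u|<1$ and $\eps=h(u)$. The points $\omega^jz$ form a cycle of $g_\eps$. By \eqref{eq:normal} and \eqref{eq:average}, its multiplier is
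\[\prod_{j<q}\big(1-2\pi iq\,uh'(u)\,k(\eps,\omega^jz)\big)=\exp\big(-2\pi iq^2uh'(u)(1+o(1))\big).\]
So the cycle is attracting if $uh'(u)\in\Sigma$. Different values of $u$ give different cycles, and $E_{p/q+\eps}$ has at most one attracting cycle. Hence Lemma~\ref{lem:wv} applies, and
\[h(u)=h_1u(1+O(u))\quad\text{for }|u|\leqslant c,\qquad0\neq h_1=O(\tau/q^3).\]
Rotating the coordinate $z$ by an angle of at most $\pi/q$, we may assume that $h_1>0$. We include this rotation in $\psi$.

\emph{Step 3. The new parameter.} Fix a small $s\in(0,1)$. Choose $T\in\theta+\N$ with $|T-1/(qh_1s^q)|\leqslant1$, and put
\[\eps=\frac1{qT},\qquad\xi=\frac\eps{h_1}=s^q(1+o(1)),\qquad\alpha'=\frac pq+\eps,\qquad g=g_\eps.\]
Then $\eps<\tau/q^2$ and $\alpha'\to\alpha$. The number $\alpha'=(pT+1)/(qT)$ is the image of $\theta$ under a M\"obius map with integer coefficients. So it is irrational and of unbounded type. The equation $h(u)=\eps$ has a solution $u=\xi(1+o(1))$, which gives a periodic point of $g$ with $|z|=\rho s(1+o(1))$. If $s$ is small enough, this is the required periodic point of $E_{\alpha'}$.

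Now let $|u|\leqslant1/q$ and $\Re u<\xi/2$. Then $|\xi-u|\geqslant|u|$, so
\[A:=\eps-h(u)=h_1(\xi-u)(1+O(u)).\]
By \eqref{eq:normal}, one application of $g$ multiplies $z$ by $\omega(1+O(A))$, multiplies $u$ by $1+O(qA)$, and multiplies $A$ by $1+O(qh_1u)$. So during $q$ steps $A$ changes by a factor $1+O(u)$, and $g^j(z)=\omega^jz(1+O(qA))$. Adding the exponents in \eqref{eq:normal} and using \eqref{eq:average}, we obtain
\begin{equation}\label{eq:gq}
g^q(z)=z\exp\Big(2\pi iqh_1(\xi-u)\big(1+O(\xi+|u|)\big)\Big).
\end{equation}

\emph{Step 4. Straightening the dynamics.} For $\Im Z>0$ put $W=e^{2\pi iqZ/T}$ and
\[z=\Pi(Z)=\rho\,(-\xi)^{1/q}\,e^{2\pi iZ/T}(1-W)^{-1/q},\qquad\text{so that}\quad u=\frac{\xi W}{W-1}.\]
The map $\Pi$ is a $T$-periodic covering of $\{z\neq0:\Re u<\xi/2\}$. Since $1/T=qh_1\xi$, the function $v=(\log\Pi)'$ satisfies
\begin{equation}\label{eq:v}
v=2\pi iqh_1(\xi-u),\qquad v'/v=-2\pi iq^2h_1u,\qquad u'/u=qv.
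\end{equation}
Put $H=\xi T/q=1/(q^2h_1)\geqslant1$ and $Y=q^3H$. We have $|1-W|\geqslant c\min\big(1,\frac qT\dist(Z,\frac Tq\Z)\big)$. So for $\Im Z>Y-2$,
\begin{equation}\label{eq:u}
|u|\leqslant C\Big(\xi+\frac{H}{Y+\dist(\Re Z,\frac Tq\Z)}\Big)=O(q^{-3}).
\end{equation}

Let $\Im Z>Y$. By \eqref{eq:v} and \eqref{eq:u}, for $|t|\leqslant2$ we have
\[\log\Pi(Z+t)-\log\Pi(Z)=v(Z)\,t\,(1+O(u)).\]
By Rouch\'e's theorem, the left-hand side equals the exponent in \eqref{eq:gq} for exactly one $t\in B(1,\frac12)$. Putting $F(Z)=Z+t$, we get a holomorphic map with
\[\Pi\circ F=g^q\circ\Pi,\qquad F(Z+T)=F(Z)+T,\qquad F(Z)=Z+1+O(\xi+|u|).\]
As $\Im Z\to\infty$, both $v$ and the exponent in \eqref{eq:gq} tend to $2\pi i/T$. So $F(Z)-Z\to1$.

Consider a piece of orbit of $F$ on which $\Re Z$ varies by at most $T+2$. The real parts increase by at least $\frac12$ at each step. Summing \eqref{eq:u} over the $O(q)$ intervals of length $T/q$, we see that $\Im Z$ varies by at most
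\[C\big(\xi T+qH\log(1/\xi)\big)=O(q^2H)<Y.\]
Hence Lemma~\ref{lem:renorm} applies. It shows that all iterates of $g^q$ map the domain
\[V=\{0\}\cup\Pi(\{\Im Z>C_1Y\})=\{0\}\cup\{z:|1-\xi/u|>\exp(2\pi C_1q^3\xi)\}\]
into $\D_\rho$.

\emph{Step 5. The new Siegel disk.} Let $\Omega=\varphi(\psi^{-1}(V))$. The orbit of this domain under $E_{\alpha'}$ lies in $\varphi(\overline{\D}_{\rho'})$. So $\Omega$ lies in the Fatou component containing $0$, which is a Siegel disk. Let $\Delta'$ be the union of the Jordan domains bounded by the invariant curves through the points of $\Omega\setminus\{0\}$. These curves are closures of orbits, so $\Omega\subseteq\Delta'\subseteq\varphi(\overline{\D}_{\rho'})\subset\Delta$. Thus $(\alpha',\Delta')$ is a Siegel pair.

If $0<|z|<\rho_0$ and $|\arg(-u)|<\frac\pi3$, then
\[|1-\xi/u|\geqslant1+\tfrac12\xi(\rho/\rho_0)^q>\exp(2\pi C_1q^3\xi),\]
so $z\in V$. These points form $q$ equally spaced sectors which fill one third of $\D_{\rho_0}$. As $q\to\infty$, the map $\psi$ tends to the identity together with its derivative. So the images of these sectors cover a proportion $\frac13+o(1)$ of each $Q_i$. Any sufficiently large $q$ now gives the required pair.
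\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Let $I_0$ be any non-degenerate closed interval. Choose a Brjuno number $\alpha_0\in\intt I_0$ of unbounded type, a Siegel pair $(\alpha_0,\Delta_0)$ with $\Delta_0\subseteq\D$, and a closed dyadic square $K_0\subset\Delta_0$ of side $\ell_0\leqslant1$.

Suppose that we have a Siegel pair $(\alpha_k,\Delta_k)$, a closed interval $I_k$ with $\alpha_k$ in its interior, and a finite union $K_k\subset\Delta_k$ of closed dyadic squares of side $\ell_k$. Apply Proposition~\ref{prop:perturb} to these squares, with $d<2^{-k}$ so small that the new pair $(\alpha_{k+1},\Delta_{k+1})$ has $\alpha_{k+1}\in\intt I_k$.

In each square of $K_k$ choose closed dyadic squares which lie in $\Delta_{k+1}$ and cover at least one fifth of its area. We take them all of the same side $\ell_{k+1}\leqslant\min(\ell_k/2,2^{-(k+1)^2})$, and we call their union $K_{k+1}$.

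Next choose a closed interval $I_{k+1}\subset I_k$ of length less than $2^{-k}$, with $\alpha_{k+1}$ in its interior, which omits the $k$-th rational number in a fixed enumeration. By Hurwitz's theorem we can take it so short that every $E_\beta$ with $\beta\in I_{k+1}$ has a periodic point with $0<|w|<2^{-k}$.

The limit $\alpha=\lim\alpha_k\in I_0$ is irrational, and periodic points of $E_\alpha$ accumulate at $0$. So $0$ is a Cremer point. Let $\mu=e^{2\pi i\alpha}$ and $\lambda=\mu e^{-\mu}$. The Cremer point is the only non-repelling cycle of $f_\lambda$, so $J(f_\lambda)=\C$.

Let $K=\bigcap_kK_k$. For $w\in K$ we have $E_{\alpha_k}^n(w)\in\Delta_k\subseteq\D$ for all $n$ and $k$. Letting $k\to\infty$ gives $|E_\alpha^n(w)|\leqslant1$. So the orbits of $K+\mu$ under $f_\lambda$ stay in $\overline{\D}_2\subset P_0$, and $K+\mu\subseteq\Lambda_{000\ldots}$.

Finally, give $K_0$ mass $1$, and divide the mass of every square equally among the squares chosen in it. This defines a probability measure on $K$. A square of $K_k$ receives mass at most $5^k\ell_k^2/\ell_0^2$. A disk of radius $r\in[\ell_{k+1},\ell_k)$ meets at most $Cr^2/\ell_{k+1}^2$ squares of $K_{k+1}$, so it has measure at most $C5^kr^2$. Since $r<2^{-k^2}$, this is $r^{2-o(1)}$ as $r\to0$. By the mass distribution principle, $\dim_HK=2$. \qed

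\end{document}
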